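\documentclass[12pt, reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\def\ZZ{\mathbb{Z}}
\def\A{\mathbb{A}}
\def\PP{\mathbb{P}}
\def\FF{\mathbb{F}}
\def\mm{\mathfrak{m}}
\def\cO{\mathcal{O}}
\def\cL{\mathcal{L}}
\def\cJ{\mathcal{J}}
\def\bL{\mathbf{L}}
\def\bM{\mathbf{M}}
\def\bQ{\mathbf{Q}}
\def\Tor{\operatorname{Tor}}
\def\gr{\operatorname{gr}}
\def\reg{\operatorname{reg}}
\def\Res{\operatorname{Res}}
\def\Spec{\operatorname{Spec}}
\def\ddiv{\operatorname{div}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\advance\headheight1.15pt
\begin{document}
\title[Periodicity for shifted algebraic curves]{Periodicity of Betti Numbers for Shifts of Arbitrary Algebraic Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

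\begin{abstract}
Let $f_0,\ldots,f_n$ and $g$ be rational functions on an algebraic curve, and let $\Gamma_j\subset\A^{n+1}$ be the curve parametrized by $(g^jf_0,\ldots,g^jf_n)$. We prove that in characteristic zero, and over $\overline{\FF}_p$, the Betti numbers of $\Gamma_j$ at the origin and those of its tangent cone are eventually periodic in $j$. For monomial curves this was conjectured by Herzog and Srinivasan and proved by Vu and by Herzog and Stamate. We also give a residue criterion for a family of space curves to be complete intersections. It shows that our theorem contains the Skolem--Mahler--Lech theorem already in $\A^3$, that it fails over every other algebraically closed field, and that it fails for analytic curves.
\end{abstract}
\maketitle

\section*{Introduction}
A monomial curve $t\mapsto(t^{a_0},\ldots,t^{a_n})$ in $\A^3$ is defined by at most three equations \cite{He}, but in $\A^4$ there is no such bound \cite{Br}. Herzog and Srinivasan predicted that order returns when the exponents are translated together: the Betti numbers of $(t^{a_0+j},\ldots,t^{a_n+j})$ should be eventually periodic in $j$. Gimenez, Sengupta and Srinivasan proved this for arithmetic sequences \cite{GSS}. Jayanthan and Srinivasan treated space curves and the complete intersection property \cite{JS}. Vu proved the conjecture in full, with period $a_n-a_0$ \cite{V}, and Herzog and Stamate extended it to tangent cones \cite{HS}. Later work gives quasi-polynomial behavior for polynomial families of exponents \cite{BGW} and explicit upper bounds \cite{CMS}.

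All of these results are about semigroup rings, and their proofs use the semigroup. The shift itself does not involve one. It multiplies a parametrization by a power of a function, and this can be done to any curve. In this paper we show that periodicity holds for all irreducible algebraic curves, whatever their genus and singularities, and we determine the fields over which it holds.

Here is the precise setting. Let $k$ be an algebraically closed field, and let $K$ be the function field of a smooth irreducible projective curve $X$ over $k$. Let $g\in K$ be nonconstant, and let $f_0,\ldots,f_n\in K$ define a nonconstant map $X\to\PP^n$. Put $S=k[x_0,\ldots,x_n]$, $\mm=(x_0,\ldots,x_n)$ and
$$
I_j=\ker\,(S\to K,\ x_i\mapsto g^jf_i),\qquad R_j=(S/I_j)_{\mm}.
$$
We call the curves $\Gamma_j=V(I_j)$ a \emph{shifted family}. They pass through the origin for $j\gg0$, and $R_j$ is the local ring there. Its tangent cone is denoted by $\gr R_j$. For an $S$-module $M$ we write $\beta_i(M)=\dim_k\Tor_i^S(M,S/\mm)$. The monomial case is $X=\PP^1$, $g=t$, $f_i=t^{a_i}$. Our main result is the following.

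\vskip 2mm\noindent
{\bf Theorem \ref{main}.} {\em In every shifted family, the functions $j\mapsto\beta_i(R_j)$ and $j\mapsto\beta_i(\gr R_j)$ are bounded, and they agree with periodic functions outside a set of density zero. If $\operatorname{char}k=0$ or $k=\overline{\FF}_p$, they are eventually periodic.}

\vskip 2mm
Over these fields, then, complete intersections occur eventually periodically, and so do Gorenstein curves and curves with Cohen--Macaulay tangent cone. Outside the monomial case this is an arithmetic fact. The next result shows why, for a class of curves that includes $(t^j,t^{j+1},t^{j+4})$.

\vskip 2mm\noindent
{\bf Theorem \ref{crit}.} {\em Let $\psi,\tau\in k[[t]]$ have orders $1$ and $j\geq13$. Then $k[[\tau,\tau\psi,\tau\psi^4]]$ is a complete intersection if and only if $4\mid j$ and $\Res(d\psi/\tau)=0$.}

\vskip 2mm
It follows that the zero set of any linear recurrence sequence in characteristic zero can be read off from the complete intersections in a shifted family of space curves. So the case $n=2$ of Theorem \ref{main} implies the Skolem--Mahler--Lech theorem. The examples in Section \ref{examples} show that eventual periodicity fails over every field excluded in Theorem \ref{main}, and for analytic curves over $\mathbb C$. Our theorem does not say where the periodic behavior begins. An effective answer would solve the Skolem problem.

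The proof uses the fact that all the $\Gamma_j$ lie on one surface, the cone over the image of $X$ in $\PP^n$. We show that the ideal of $\Gamma_j$ on this cone is determined, as a module, by a point in the product of a generalized Jacobian and a vector space. Along arithmetic progressions of $j$, this point moves by iterating an automorphism, and a theorem of Bell, Ghioca and Tucker \cite{BGT1} applies. The idea of deriving periodicity from an orbit in a Picard group, with a failure in characteristic $p$, is due to Cutkosky and Srinivas, in their work on dimensions of linear systems \cite{CS}.

\section{Shifted curves in $\mathbb{A}^3$}
We begin with curves on the surface $q=y^4-x^3z=0$. In this section
$$
A=k[x,y,z]/(q)=k[s,su,su^4],
$$
graded by the degree in $s$, and $\widehat A=\prod_dA_d$ is its completion. A basis of $A_d$ is given by the $s^du^i$ with $i$ in
$$
\Sigma_d=\{\beta+4\gamma \mid \beta,\gamma\geq0,\ \beta+\gamma\leq d\}.
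$$
Given $\tau\in k[[t]]$ of order $j>0$, let $\pi:\widehat A\to k[[t]]$ be the map with $s\mapsto\tau$ and $u\mapsto t$.

\begin{lemma}\label{sumset}
Suppose $j=4a$. Then $\Sigma_{a+1}$ contains $0,1,\ldots,j-2$ but not $j-1$. Moreover $\pi(\widehat A_{\geq a+2})=t^{j(a+2)}k[[t]]$.
\end{lemma}
\begin{proof}
If $i=\beta+4\gamma$ with $0\leq\beta\leq3$, then $i\in\Sigma_d$ exactly when $\beta+\gamma\leq d$. For $0\leq i\leq j-2$ we have $\beta+\gamma\leq a+1$, and for $i=j-1$ we have $\beta+\gamma=a+2$. This proves the first assertion. It also shows that $s^du^i\in A$ whenever $d\geq a+2$ and $0\leq i<j$. The image of this element has order $jd+i$, so every order at least $j(a+2)$ occurs. The second assertion follows by successive approximation.
\end{proof}

\begin{theorem}\label{crit}
Let $\psi,\tau\in k[[t]]$ have orders $1$ and $j\geq13$. Then $R=k[[\tau,\tau\psi,\tau\psi^4]]$ is a complete intersection if and only if $4\mid j$ and $\Res(d\psi/\tau)=0$.
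\end{theorem}
\begin{proof}
Residues do not depend on the uniformizer, so we may take $\psi=t$. Write
$$
t^j/\tau=\sum_{i\geq0}b_it^i,\qquad\text{so that}\qquad b_{j-1}=\Res(dt/\tau).
$$
We have $R=\widehat A/P$ with $P=\ker\pi$. The normalization of $R$ is $k[[t]]$, so $R$ has multiplicity $j$. Since $A$ is a domain of multiplicity $4$, the ring $\widehat A/(G)$ has multiplicity $4d$ whenever $G$ has order $d\geq1$.

Let $G=s^dG_d(u)+s^{d+1}G_{d+1}(u)+\cdots$ be an element of $P$ with $G_d\neq0$. Then
\begin{equation}\label{lowest}
G_d(t)+\tau\, G_{d+1}(t)\equiv0\pmod{t^{2j}}.
\end{equation}
Thus $u^j$ divides $G_d$, which forces $4d\geq j$ and $d\geq4$. Hence the ideal of $R$ in $k[[x,y,z]]$ lies in $(x,y,z)^4$, and $q$ is one of its minimal generators. So $R$ is a complete intersection if and only if $P$ is principal.

Suppose that $P=(G)$. Comparing multiplicities gives $j=4d$, and after scaling $G_d=u^j$. Dividing (\ref{lowest}) by $\tau$, we get $G_{d+1}(t)\equiv-\sum b_it^i \pmod{t^j}$. As $j-1\notin\Sigma_{d+1}$, it follows that $b_{j-1}=0$.

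Conversely, suppose that $j=4a$ and $b_{j-1}=0$. By Lemma \ref{sumset}, the element
$$
s^au^j-s^{a+1}\sum_{i=0}^{j-2}b_iu^i
$$
belongs to $A$, and its image $\tau^{a+1}\sum_{i\geq j}b_it^i$ lies in $\pi(\widehat A_{\geq a+2})$. So $P$ contains an element $G$ of order $a$. Now $\widehat A/(G)\to R$ is a surjection of one-dimensional local rings of the same multiplicity, so its kernel has finite length. Since $\widehat A/(G)$ is Cohen--Macaulay, the kernel is zero.
\end{proof}

\begin{corollary}\label{family}
Let $\psi\in k(t)$ have a simple zero at $0$, and let $r\in k[t]$ satisfy $r(0)\neq0$. Consider the shifted family with
$$
g=t,\qquad (f_0,f_1,f_2)=(1/r,\ \psi/r,\ \psi^4/r).
$$
For $j\geq\max\{13,\deg r\}$, the ring $R_j$ is a complete intersection if and only if $4\mid j$ and the coefficient of $t^{j-1}$ in the Taylor series of $r\psi'$ is zero.
\end{corollary}
\begin{proof}
The function $\tau=t^j/r$ vanishes only at $0\in\PP^1$, so $0$ is the only point over the origin. Hence $k[t]_{(t)}$ is finite over $R_j$, and the completion of $R_j$ is $k[[\tau,\tau\psi,\tau\psi^4]]$. Apply Theorem \ref{crit}.
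\end{proof}

For $r=1$ and $\psi=t$ the condition is just $4\mid j$, in agreement with \cite{JS}. For other $\psi$ the coefficient can follow any linear recurrence.

\begin{corollary}\label{sml}
Suppose $\operatorname{char}k=0$, and let $(e_a)_{a\geq1}$ be a linear recurrence sequence in $k$. There is a shifted family in $\A^3$ such that, for $j\geq13$, the ring $R_j$ is a complete intersection if and only if $j=4a$ with $e_a=0$.
\end{corollary}
\begin{proof}
Take $r=1$ and the rational function $\psi=t+\sum_{a\geq1}e_at^{4a}$.
\end{proof}

\section{Shifted curves in $\mathbb{A}^{n+1}$}
We now consider an arbitrary shifted family. Let $C\subset\PP^n$ be the image of $(f_0:\cdots:f_n)$, let $w$ be its degree, and let $\nu:Y\to C$ be its normalization. The function field $F=k(Y)$ is a subfield of $K$ of finite index. Fix an effective divisor $Z\neq0$ on $Y$ that is at least the conductor, so that $\nu_*\cO_Y(-Z)\subset\cO_C$.

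A linear change of coordinates commutes with the shift. So we may assume that the hyperplane $x_0=0$ misses $\nu(Z)$. Its pullback $H$ to $Y$ is a divisor of degree $w$ disjoint from $Z$. For a divisor $\Xi$ on $Y$, let $\Xi(y)$ be its coefficient at $y$, and let $L(\Xi)=H^0(Y,\cO_Y(\Xi))\subset F$. The homogeneous coordinate ring of $C$ is
$$
A=k[s,\,sf_1/f_0,\ldots,sf_n/f_0]\ \subset\ \widetilde A=\bigoplus_{d\geq0}L(dH)s^d\ \subset\ F[s].
$$
Put $\tau_j=g^jf_0$. Then $S/I_j=A/P_j$, where
$$
P_j=\{G\in A\mid G(\tau_j)=0\}.
$$
If $M$ is a submodule of a graded module, $M^*$ denotes the graded submodule spanned by the lowest degree components of elements of $M$. Thus $\gr R_j=A/P_j^*$.

Let $\cO\subset F$ be the ring of functions that are regular at the points of $Z$. Let $D=H^0(Z,\cO_Z)$, a finite dimensional $k$-algebra. We denote the restriction maps $\cO\to D$ and $\cO[s]\to D[s]$ by a bar. Let $B\subset D$ be the subalgebra generated by the $\overline{f_i/f_0}$.

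\begin{lemma}\label{cone}
There is an integer $d_0$ such that, for $d\geq d_0$,
$$
A_d=\{\varphi s^d\mid\varphi\in L(dH),\ \overline\varphi\in B\}.
$$
\end{lemma}
\begin{proof}
For $d\gg0$ we have $A_d=H^0(C,\cO_C(d))$, and this space contains $L(dH-Z)s^d$ by the choice of $Z$. The images of the spaces $s^{-d}A_d$ in $D$ form an increasing chain with union $B$, so they equal $B$ for $d\gg0$. The lemma follows because $L(dH-Z)$ is the kernel of $L(dH)\to D$.
\end{proof}

\begin{lemma}\label{fields}
There is an integer $N_0\geq1$ such that $F(\tau_{j+N_0})=F(\tau_j)$ for $j\gg0$. In particular, $g^{N_0}\in F(\tau_j)$ for $j\gg0$.
\end{lemma}
\begin{proof}
There are only finitely many fields $K'$ between $F$ and $K$. This is clear if $K/F$ is separable. In general $K'$ is determined by its degree and its maximal separable subextension, because a function field of one variable over $k$ has only one purely inseparable extension of each degree $p^e$.

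For each $K'$, the set $\{j\in\ZZ\mid\tau_j\in K'\}$ is empty or is a coset of the subgroup $\{l\in\ZZ\mid g^l\in K'\}$. So the collection of fields $K'$ containing $\tau_j$ is eventually periodic in $j$, and so is its smallest member.
\end{proof}

For a divisor $\Xi$ disjoint from $Z$ and a polynomial $u\in D[s]$, define
$$
M(\Xi,u)=\Big\{G\in\bigoplus_{d\geq0}L(\Xi+dH)s^d\ \Big|\ u\,\overline G\in B[s]\Big\}.
$$
This is an $A$-module, since the image of $A$ in $D[s]$ lies in $B[s]$. The next proposition is the main step. The multiplicity of $\Gamma_j$ grows with $j$, but $P_j$ is described by data of bounded size.

\begin{proposition}\label{structure}
There is an integer $N\geq1$ with the following property. For each residue class modulo $N$ there exist an integer $j_1$ in the class, integers $a,b\geq1$, divisors $\Theta_0,\Theta$ disjoint from $Z$ with $\deg\Theta_0\leq0$ and $\deg\Theta=0$, and polynomials $U_m\in\cO[s]$ of degree $b$ with $U_m(0)\neq0$, such that
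\begin{enumerate}
\item[(a)] $P_{j_1+Nm}=s^{am}\,U_m\cdot M(\Theta_0+m\Theta,\ \overline{U}_m)$ for $m\gg0$;
\item[(b)] the sequence $(U_m)_{m\geq0}$ satisfies a monic linear recurrence with coefficients in $\cO$.
\end{enumerate}
\end{proposition}
\begin{proof}
Take $N=wN_0$ and a large $j_1$ in the given class. Write
$$
\gamma=g^N,\qquad \tau(m)=\tau_{j_1+Nm}=\tau_{j_1}\gamma^m .
$$
By Lemma \ref{fields}, the field $K'=F(\tau(m))$ does not depend on $m\geq0$, and it contains $g^{N_0}$. Let $b=[K':F]$. Let $\sigma_1,\ldots,\sigma_b$ be the $F$-embeddings of $K'$ in an algebraic closure $\Omega$ of $F$, each repeated according to the inseparable degree. Up to a factor in $F^\times$, the minimal polynomial of $\tau(m)$ over $F$ is
$$
W_m=\prod_{l=1}^b\Big(1-\frac{s}{\sigma_l\tau(m)}\Big)\in F[s].
$$
Therefore $P_{j_1+Nm}=A\cap W_mF[s]$.

For each $y\in Y$, extend the valuation $v_y$ to $\Omega$ and put
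$$
V_y\Big(\sum_d\varphi_ds^d\Big)=\min_d\,\{v_y(\varphi_d)+dH(y)\}.
$$
By Gauss's lemma $V_y$ is a valuation on $\Omega[s]$. An element of $F[s]$ lies in $\widetilde A$ exactly when every $V_y$ is nonnegative on it. Define an effective divisor $E_m$ by
\begin{equation}\label{divisor}
E_m(y)=-V_y(W_m)=\sum_{l=1}^b\max\{0,\ v_y(\sigma_l\tau(m))-H(y)\}.
\end{equation}
Its coefficients are integers because $W_m\in F[s]$. Since $V_y(W_mG)=V_y(G)-E_m(y)$, we obtain
\begin{equation}\label{gauss}
\widetilde A\cap W_mF[s]=W_m\bigoplus_{d\geq0}L(dH-E_m)s^d .
\end{equation}

\vskip 2mm\noindent
\textsc{Claim:} After increasing $j_1$ within its class, $E_m=E_0+m\Delta$ for all $m\geq0$, where
$$
\Delta(y)=\sum_{l=1}^b\max\{0,\ v_y(\sigma_l\gamma)\}.
$$
Moreover $\deg\Delta=aw$ for an integer $a\geq1$.

\vskip 2mm\noindent
\textit{Proof of Claim:} The divisor $\Delta$ is the direct image on $Y$ of the divisor of zeros of $\gamma\in K'$. As $\gamma$ is the $w$-th power of a nonconstant element of $K'$, its degree is a positive multiple of $w$. Next,
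$$
v_y(\sigma_l\tau(m))=v_y(\sigma_l\tau_{j_1})+m\,v_y(\sigma_l\gamma).
$$
For all but finitely many $y$, both terms on the right and $H(y)$ vanish. For each of the other $y$ and for large $m$, the $l$-th summand in (\ref{divisor}) increases by $\max\{0,v_y(\sigma_l\gamma)\}$ when $m$ increases by one. This proves the claim.

\vskip 2mm
Choose $\varpi_0,\varpi\in F^\times$ with $v_y(\varpi_0)=E_0(y)$ and $v_y(\varpi)=\Delta(y)$ at every point $y$ of $Z$. Set
$$
U_m=\varpi_0\varpi^mW_m,\qquad\Theta_0=\ddiv\varpi_0-E_0,\qquad\Theta=aH-\Delta+\ddiv\varpi .
$$
The two divisors are disjoint from $Z$ and have the required degrees. At a point $y$ of $Z$ we have $H(y)=0$ and $V_y(U_m)=0$, so $U_m\in\cO[s]$.

For $d<am$ the divisor $dH-E_m$ has negative degree. Hence (\ref{gauss}) can be rewritten as
$$
\widetilde A\cap W_mF[s]=s^{am}\,U_m\bigoplus_{d\geq0}L(\Theta_0+m\Theta+dH)s^d .
$$
Suppose $am\geq d_0$. By Lemma \ref{cone}, an element $s^{am}U_mG$ of this module belongs to $A$ if and only if $\overline U_m\overline G\in B[s]$. This proves (a).

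For (b), expand the product defining $W_m$. This gives
$$
U_m=\sum_{J\subset\{1,\ldots,b\}}c_J\,\lambda_J^m\,s^{|J|},\qquad \lambda_J=\varpi\prod_{l\in J}(\sigma_l\gamma)^{-1},
$$
with $c_J\in\Omega$ independent of $m$. So $(U_m)$ satisfies the recurrence with characteristic polynomial $\chi(T)=\prod_J(T-\lambda_J)$. Multiplication by $\gamma^{-1}$ on $K'$ induces an $F$-linear map on the exterior algebra $\bigwedge_FK'$, and $\chi$ is the characteristic polynomial of $\varpi$ times this map. Thus $\chi\in F[T]$. At a point $y$ of $Z$,
$$
v_y(\lambda_J)=\Delta(y)-\sum_{l\in J}v_y(\sigma_l\gamma)\geq0
$$
for all $J$. Hence $\chi\in\cO[T]$.
\end{proof}

The next lemma separates the syzygies of the cone from the others. Vu uses a similar separation for monomial curves \cite{V}.

\begin{lemma}\label{split}
For $j\gg0$ and all $i\geq 1$,
$$
\beta_i(R_j)=\beta_i(A)+\beta_{i-1}(P_j),\qquad \beta_i(\gr R_j)=\beta_i(A)+\beta_{i-1}(P_j^*).
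$$
\end{lemma}
\begin{proof}
Fix $d>\reg A$. The module $\Tor_i^S(A_{\geq d},k)$ lives in degrees at least $d+i$, and $\Tor_i^S(A,k)$ lives in degrees at most $\reg A+i$. So the inclusion $A_{\geq d}\subset A$ induces the zero map on every $\Tor_i^S(-,k)$. By Proposition \ref{structure}(a), both $P_j$ and $P_j^*$ lie in $A_{\geq d}$ for $j\gg0$. The long exact sequences of $\Tor$ now give the formulas.
\end{proof}

We next let the modules $M(\Xi,u)$ vary. Let $\cL$ be a line bundle on $Y$ with a trivialization $\iota:\cL|_Z\cong\cO_Z$, and let $u\in D[s]$. Since $H$ is disjoint from $Z$, the map $\iota$ also trivializes each $\cL(dH)$ along $Z$. Let $M(\cL,\iota,u)$ be the kernel of the $S$-linear map
\begin{equation}\label{kernel}
\bigoplus_{d\geq0}H^0(Y,\cL(dH))s^d\longrightarrow(D/B)[s],\qquad G\longmapsto u\,\iota(G|_Z).
\end{equation}
For $\cL=\cO_Y(\Xi)$ with its canonical trivialization, this is $M(\Xi,u)$.

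\begin{lemma}\label{constructible}
Let $T$ be a variety over $k$. Let $\cL$ be a line bundle on $Y\times T$ with a trivialization $\iota$ along $Z\times T$, and let $u\in D[s]\otimes_k H^0(T,\cO_T)$. For $t\in T(k)$ put $M_t=M(\cL_t,\iota_t,u_t)$. Then $T$ is a finite disjoint union of locally closed sets on each of which all $\beta_i(M_t)$ and $\beta_i(M_t^*)$ are constant.
\end{lemma}
\begin{proof}
By Noetherian induction it suffices to prove constancy on a nonempty open set when $T=\Spec\Lambda$, with $\Lambda$ a domain. So we may shrink $T$ finitely many times. We use generic freeness: a finitely generated $S\otimes_k\Lambda$-module becomes free over $\Lambda$ after shrinking \cite[Theorem 14.4]{E}.

Consider the finitely generated $S\otimes_k\Lambda$-modules
$$
\bL=\bigoplus_{d\geq0}H^0(Y\times T,\cL(dH))s^d,\qquad\bQ=(D/B)[s]\otimes_k\Lambda .
$$
By Riemann--Roch, $h^0(\cL_t(dH))$ is independent of $t$ for all but finitely many $d$. After shrinking, this holds for every $d$. By Grauert's theorem \cite[III.12.9]{Ha}, $\bL$ is then flat over $\Lambda$, and $\bL_t=\bL\otimes_\Lambda k(t)$ is the source of (\ref{kernel}) at $t$.

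Let $\rho:\bL\to\bQ$ be given by the formula in (\ref{kernel}), and let $\bM=\ker\rho$. Shrink $T$ so that the cokernel of $\rho$ is flat. Then the image of $\rho$ and $\bM$ are flat, and $\bM\otimes_\Lambda k(t)=M_t$.

Shrink again so that $\bL/\bM^*$ is flat. Then $\bM^*$ is flat and $\bM^*\otimes_\Lambda k(t)$ embeds in $\bL_t$. The image lies in $M_t^*$, since a lowest degree component specializes to a lowest degree component or to zero. The module $\bL/(\bM+\bL_{\geq d})$ has a filtration with the flat quotients $(\bL/\bM^*)_e$ for $e<d$, and its fiber at $t$ is $\bL_t/(M_t+(\bL_t)_{\geq d})$. Hence, for all $d$,
$$
\sum_{e<d}\operatorname{rank}_\Lambda(\bL/\bM^*)_e=\sum_{e<d}\dim_k(\bL_t/M_t^*)_e .
$$
It follows that $\bM^*\otimes_\Lambda k(t)=M_t^*$.

The Koszul complexes of $x_0,\ldots,x_n$ on $\bM$ and on $\bM^*$ are bounded complexes of flat $\Lambda$-modules, with homology finitely generated over $\Lambda$. Shrink $T$ so that this homology is free. It then commutes with passage to the fibers, so $\beta_i(M_t)$ and $\beta_i(M_t^*)$ are its ranks.
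\end{proof}

We need two results of Bell, Ghioca and Tucker, which we state for automorphisms.

\begin{theorem}\label{dml}
Let $\Psi$ be an automorphism of a quasi-projective variety $T$ over $k$, let $t\in T(k)$, and let $T'\subset T$ be closed. Put $\mathcal R=\{m\geq0\mid\Psi^m(t)\in T'\}$.
\begin{enumerate}
\item[(a)] {\em \cite[Theorem 1.3]{BGT1}} If $\operatorname{char}k=0$, then $\mathcal R$ is the union of finitely many arithmetic progressions and a finite set.
\item[(b)] {\em \cite{BGT2}} In any characteristic, $\mathcal R$ is the union of finitely many arithmetic progressions and a set of density zero.
\end{enumerate}
\end{theorem}

Part (a) is stated over $\mathbb C$ in \cite{BGT1}. The general case follows, because the data are defined over a finitely generated field, which embeds in $\mathbb C$.

\begin{theorem}\label{main}
In every shifted family, the functions $j\mapsto\beta_i(R_j)$ and $j\mapsto\beta_i(\gr R_j)$ are bounded, and they agree with periodic functions outside a set of density zero. If $\operatorname{char}k=0$ or $k=\overline{\FF}_p$, they are eventually periodic.
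\end{theorem}
\begin{proof}
It suffices to treat one residue class $j=j_1+Nm$ in Proposition \ref{structure}. Write $M_m=M(\Theta_0+m\Theta,\overline U_m)$. For $m\gg0$,
$$
P_j=s^{am}U_mM_m\cong M_m,\qquad P_j^*=s^{am}U_m(0)M_m^*\cong M_m^* .
$$
By Lemma \ref{split}, it is enough to prove the assertions for the Betti numbers of $M_m$ and $M_m^*$ as functions of $m$.

Let $\cJ$ be the space of line bundles of degree $\deg\Theta_0$ on $Y$ with a trivialization along $Z$. It is a torsor under the generalized Jacobian of $Y$ with modulus $Z$, and hence a smooth irreducible quasi-projective variety. Since $Z\neq0$, there is a universal pair $(\cL,\iota)$ on $Y\times\cJ$. For these facts see \cite[Chapter V]{S} and \cite[\S\S 8.1, 8.3]{BLR}. The divisor $\Theta$ defines a point $[\Theta]$ of the generalized Jacobian, and $\Theta_0+m\Theta$ defines the point $[\Theta_0]+m[\Theta]$ of $\cJ$.

Let $r$ be the order of the recurrence in Proposition \ref{structure}(b), and put
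$$
\xi_m=(\overline U_m,\ldots,\overline U_{m+r-1})\in(D[s]_{\leq b})^r .
$$
Restricting the recurrence to $Z$ gives a $k$-linear endomorphism $\Phi$ of this finite dimensional space with $\xi_{m+1}=\Phi\xi_m$. Let $V$ be the common image of all large powers of $\Phi$. Then $\Phi$ is invertible on $V$, and $\xi_m\in V$ for $m\gg0$.

On $T=\cJ\times V$ we have the automorphism
$$
\Psi(\eta,\xi)=(\eta+[\Theta],\ \Phi\xi).
$$
For $m\gg0$ the points $t_m=([\Theta_0]+m[\Theta],\xi_m)$ satisfy $t_{m+1}=\Psi(t_m)$. Apply Lemma \ref{constructible} to the universal pair on $Y\times T$, taking for $u$ the first component of $\xi$. The module at $t_m$ is $M_m$. We get a finite partition of $T$ into locally closed sets such that the Betti numbers of $M_m$ and $M_m^*$ depend only on which set contains $t_m$. In particular they are bounded.

Each set of the partition is a difference of two closed sets. So Theorem \ref{dml}(b) gives periodicity outside a set of density zero, and Theorem \ref{dml}(a) gives eventual periodicity in characteristic zero. Finally, if $k=\overline{\FF}_p$, then $T$, $\Psi$ and any given $t_m$ are defined over a finite field. The orbit is then finite, so the sequence $(t_m)$ is eventually periodic.
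\end{proof}

The description of $P_j$ also relates the curves $\Gamma_j$ to the projective curve $C$.

\begin{corollary}\label{cor}
For $j\gg0$ the following hold, in any characteristic.
\begin{enumerate}
\item[(a)] $\beta_i(R_j)\leq\beta_i(A)+w\binom{n-1}{i-1}$ for $i\geq1$.
\item[(b)] $R_j$ is a complete intersection if and only if $C$ is a complete intersection and $(P_j)_\mm$ is principal.
\item[(c)] If $R_j$ is Gorenstein, then $C$ is arithmetically Cohen--Macaulay.
\end{enumerate}
\end{corollary}
\begin{proof}
The ideal $P_j$ is isomorphic to the kernel of a map (\ref{kernel}) with $\deg\cL\leq0$. Since $H^0(\cL(dH))=0$ for $d<0$, the source is the full module of twisted sections of $\nu_*\cL$, and so has depth $2$. The element $x_0$ is a nonzerodivisor on the target. Thus $(P_j)_\mm$ is a maximal Cohen--Macaulay $A_\mm$-module of rank one. Modulo two general linear forms it becomes a module of length $w$ over a polynomial ring in $n-1$ variables, with the same Betti numbers. The Koszul complex gives $\beta_{i-1}(P_j)\leq w\binom{n-1}{i-1}$, and (a) follows from Lemma \ref{split}.

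For (b), use $\beta_1(R_j)=\beta_1(A)+\beta_0(P_j)$, where $\beta_1(A)\geq n-1$ and $\beta_0(P_j)\geq1$. For (c), the type of $R_j$ is $\beta_n(A)+\beta_{n-1}(P_j)$. The second term is positive, since $(P_j)_\mm$ has projective dimension $n-1$. So type one forces $\beta_n(A)=0$, which means that $A$ is Cohen--Macaulay.
\end{proof}

\section{Examples}\label{examples}
We first show how the method specializes to monomial curves. Here it recovers the known period from \cite{V} and \cite{HS}.

\begin{example}
Let $g=t$ and $f_i=t^{a_i}$ with $0=a_0<\cdots<a_n$. Put $e=\gcd(a_1,\ldots,a_n)$ and $u=t^e$, so that $F=k(u)$ and $w=a_n/e$. Let $H_0$ and $H_\infty$ be the numerical semigroups generated by the $a_i/e$ and by the $w-a_i/e$. For large $d$, we have $u^is^d\in A$ if and only if $i\in H_0$ and $dw-i\in H_\infty$.

The minimal polynomial of $t^j$ over $F$ is $s^b-u^c$, where $b=e/\gcd(e,j)$ and $c=j/\gcd(e,j)$. As in (\ref{gauss}), its multiples in $\widetilde A=\bigoplus_d k[u]_{\leq dw}s^d$ are the $(s^b-u^c)G$ with $G$ in the span of the $u^is^d$, $0\leq i\leq dw-c$. For $j\gg0$, the terms of $u^cG$ automatically satisfy the condition on $H_0$, and the terms of $s^bG$ automatically satisfy the condition on $H_\infty$. Hence $P_j$ and $P_j^*$ are both isomorphic to the span of
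$$
\{u^is^d\mid i\in H_0,\ \ dw-c-i\in H_\infty\}.
$$
Replacing $j$ by $j+a_n$ multiplies this module by $s^b$. So for $j\gg0$ the rings $R_j$ and $\gr R_j$ have the same Betti numbers, and $a_n$ is a period.
\end{example}

In the next example the period comes from the Jacobian.

\begin{example}
Let $X=C$ be a smooth Weierstrass cubic with affine coordinates $u,v$ and origin $O$. Let $(f_0,f_1,f_2)=(1,u,v)$, and let $g$ have divisor of zeros $O+Q$. Here $A=\widetilde A$, and for large $j$ formula (\ref{gauss}) gives
$$
P_j\cong\bigoplus_dL\big(3dO-j(O+Q)\big).
$$
The module of twisted sections of a line bundle on a smooth plane cubic has two generators if the degree is not divisible by $3$. Otherwise it has one generator if the bundle is a power of $\cO_C(1)$, and three if it is not. So for $j\gg0$,
$$
\beta_1(R_j)=\begin{cases}
3&\text{if }3\nmid j,\\
2&\text{if }3\mid j\text{ and }jQ=O\text{ in the group law},\\
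4&\text{otherwise.}
\end{cases}
$$
\end{example}

The remaining examples lie on the cone $y^4=x^3z$. The first shows that the period is not bounded in terms of $C$, and that its onset is not bounded in terms of the degrees of the data.

\begin{example}
Let $\operatorname{char}k=0$ and $l\geq4$, and apply Corollary \ref{sml}.

Take $e_a=1$ if $l\mid a$ and $e_a=0$ otherwise. For $j\geq13$, the ring $R_j$ is a complete intersection exactly when $4\mid j$ and $4l\nmid j$. So every period is a multiple of $4l$.

Take $e_a=a-l$. Then $\psi=t+t^4(1-t^4)^{-2}-l\,t^4(1-t^4)^{-1}$ has degree independent of $l$. The only complete intersection with $j\geq13$ occurs at $j=4l$.

More generally, a computable bound for the onset of periodicity, together with a period, would decide whether an integer linear recurrence sequence has a zero. This is the Skolem problem, whose decidability is open \cite{LOW}.
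\end{example}

The next two examples show that the hypotheses of Theorem \ref{main} are needed.

\begin{example}
Let $k$ have characteristic $p$, and suppose that $\theta\in k$ is transcendental over $\FF_p$. Lech's sequence $e_a=(1+\theta)^a-\theta^a-1$ vanishes exactly when $a$ is a power of $p$ \cite{L}. Apply Corollary \ref{family} with
$$
r=1+t,\qquad\psi=t+\sum_{a\geq1}e_at^{4pa-1}\in k(t).
$$
The coefficient of $t^{4pa-1}$ in $r\psi'$ is $-e_a$. So for $a\geq2$, the ring $R_{4pa}$ is a complete intersection if and only if $a$ is a power of $p$. Thus $\beta_1(R_j)$ is not eventually periodic. Consequently, all shifted families over $k$ have eventually periodic Betti numbers if and only if $\operatorname{char}k=0$ or $k=\overline{\FF}_p$.
\end{example}

\begin{example}
Let $k=\mathbb C$ and let $\mathcal E$ be any set of positive integers. The series $\psi=t+\sum_{a\geq1,\,a\notin\mathcal E}t^{4a}$ converges in the unit disc. By Theorem \ref{crit}, for $a\geq4$ the analytic curve $t^{4a}(1,\psi,\psi^4)$ is a complete intersection if and only if $a\in\mathcal E$. So for analytic curves any pattern can occur.
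\end{example}

Finally, the two halves of Theorem \ref{main} are different statements, although they coincide for monomial curves.

\begin{example}
Let $\operatorname{char}k=0$, $\psi=t/(1-t)$ and $\tau=t^j$ with $j=4a\geq16$. Then $\Res(d\psi/\tau)=j\neq0$. In the notation of Section 1, equation (\ref{lowest}) and Lemma \ref{sumset} show that $z^a$ is not the lowest degree component of an element of $P$. On the other hand, $xz^a$, $yz^a$ and $z^{a+1}$ map to series of order at least $j(a+2)$. By Lemma \ref{sumset} they lie in $P^*$. So $z^a$ is a nonzero socle element of $\gr R_j$, and $\beta_3(\gr R_j)>0=\beta_3(R_j)$ for all these $j$.
\end{example}

\end{document}
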